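\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rim}{\operatorname{rim}}

\title{Seas of rectangles with sizes from a $\Pi^0_1$ set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $S\subseteq\Nat^2$, the $S$-rectangle shift is the two-dimensional subshift generated by seas of rectangles with sizes in $S$. We show that it is sofic whenever $S$ is $\Pi^0_1$, its rectangles are not extremely thin, and it has $O(N/(\sqrt{\log N}(\log\log N)^{17}))$ elements of area at most $N$. This extends Westrick's theorem on seas of squares, where there are at most $\sqrt N$ such elements. The power of $\log N$ is optimal: some computable set of near-squares with $O(N/\sqrt{\log N})$ elements of area at most $N$ defines a shift which is not sofic.
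\end{abstract}

\maketitle

A two-dimensional sofic shift can run arbitrary computations, but it can carry only $O(L)$ bits across the boundary of an $L\times L$ square. This bound underlies the standard proofs that an effectively closed shift is not sofic; see \cite{dr,gm} for recent forms of the argument. Many shifts which stay well below the bound have turned out to be sofic. Westrick \cite{westrick} proved this for seas of squares with side lengths in any $\Pi^0_1$ set, where an $L\times L$ region contains $O(L^{2/3})$ distinct sizes. Destombes \cite{destombes} proved it for effectively closed shifts with $O(L^\alpha)$ nonzero symbols in each $L\times L$ region, where $\alpha<1$. Callard, Guillon, Paviet Salomon and Vanier \cite{cgpv} have recently turned the fixed-point construction of \cite{drs} into a general criterion, for hierarchies carrying a sublinear amount of information, which recovers and generalizes such examples.

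In this paper we enlarge Westrick's family until her theorem fails, and we locate the point of failure.

\begin{defn}
A \emph{sea} is an element of $\{0,1\}^{\Z^2}$ whose edge-connected components of $1$s are finite rectangles. For $S\subseteq\Nat^2$, the \emph{$S$-rectangle shift} $X_S$ is the closure of the set of seas in which every rectangle has its size (width, height) in $S$.
\end{defn}

Let $S(N)$ be the number of $(a,b)\in S$ with $ab\le N$. Call $S$ \emph{thick} if, for each $c$, all but finitely many $(a,b)\in S$ satisfy $\min(a,b)\ge(\log ab)^c$. Our main theorem is the following.

\begin{thm}\label{thm:1}
If $S\subseteq\Nat^2$ is thick and $\Pi^0_1$, and
$$S(N)=O\left(\frac{N}{\sqrt{\log N}\,(\log\log N)^{17}}\right),$$
then $X_S$ is sofic.
\end{thm}

A set of squares is thick and has $S(N)\le\sqrt N$, so this contains the main theorem of \cite{westrick}. Saving a power of $L$ in the number of sizes per region, as in the examples above, corresponds to $S(N)=O(N^{1-\varepsilon})$.

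The theorem is close to optimal, even for rectangles which are almost square. For $\beta\ge0$, let
$$R_\beta=\{(a,b): 2\le a\le b\le a+a/(\log a)^\beta\}.$$
This set is thick, and $R_\beta(N)=O(N/(\log N)^\beta)$.

\begin{thm}\label{thm:2}
There is a computable $S\subseteq R_{1/2}$ such that $X_S$ is not sofic.
\end{thm}

\begin{cor}
The shift $X_S$ is sofic for every $\Pi^0_1$ set $S\subseteq R_\beta$ if and only if $\beta>1/2$.
\end{cor}

We do not determine the best power of $\log\log N$ in Theorem \ref{thm:1}. Some thickness hypothesis is needed, as the set $\{(2^k,1):k\in\Nat\}$ shows. Place $N=2^k$ bars of length $N$ in alternate rows, each protruding by between $1$ and $N/4$ cells to the left of a vertical line. There are $(N/4)^N$ ways to do so, while an SFT cover has only $2^{O(N)}$ ways to color the boundary of a box around the protruding parts. Exchanging the contents of two such boxes produces a forbidden length.

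The threshold is not the one suggested by the boundary bound. For $S\subseteq R_{1/2}$, an $L\times L$ region contains $O(L/(\log L)^{1/4})$ distinct sizes, and their list can be written in $o(L)$ bits. In Theorem \ref{thm:2} the obstruction comes from adding the contributions of many scales along a single curve. The choice of $S$ there is an incompressibility argument in the spirit of \cite{dr}, and the curves are modeled on the diamond graphs of \cite{nr}.

For Theorem \ref{thm:1}, passing complete lists of sizes upward at every dyadic scale would take unboundedly many wires per unit length. We use two other devices. First, tables of permitted sizes for many different scales are distributed along the \emph{same} wires. Each scale borrows a wire which is already full and then restores it, as in catalytic computation \cite{catalytic}. Cheating is detected by the convexity trick of Behrend \cite{behrend}, which was applied to equality testing in \cite{aes}. Second, each rectangle sends its size to a table along a route adapted to the configuration. Because rectangles are disjoint, $m$ scales can be routed for about $\sqrt m$ times the cost of one.

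Section \ref{sec:prelim} collects the results we quote, and Section \ref{sec:routing} proves the routing estimate. Section \ref{sec:sft} defines the SFT and shows that it admits no forbidden size. Section \ref{sec:fit} shows that it admits every permitted sea, proving Theorem \ref{thm:1}. Section \ref{sec:nonsofic}, which is independent of Sections \ref{sec:routing}--\ref{sec:fit}, proves Theorem \ref{thm:2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}
A subshift is \emph{of finite type} (an SFT) if it is defined by finitely many forbidden patterns, and \emph{effectively closed} if it is defined by a computably enumerable set of them. It is \emph{sofic} if it is a letter-by-letter image of an SFT. Equivalently, it is the set of letter configurations displayed by the tilings of a finite Wang tileset whose tiles carry letters. Superimposing sofic shifts subject to local rules gives a sofic shift. Logarithms and entropies are in base $2$.

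\subsection{Results we quote}
\begin{enumerate}
\item[(A)] If $Z$ is an effectively closed one-dimensional subshift, then the configurations with constant columns and rows in $Z$ form a sofic shift \cite{as,drs}.
\item[(B)] For a substitution replacing each letter by a $2\times2$ block, the configurations having an infinite chain of preimages (up to translation) form a sofic shift. This goes back to \cite{mozes}; this form is in \cite[Section 3]{drs}.
\item[(C)] A multitape Turing machine can be simulated by a tileset with a bounded number of rows per step \cite[Section 1.2]{westrick}.
\item[(D)] In a connected plane graph with nonnegative edge lengths, there is a finite family of cuts with positive weights such that the cuts containing any edge have total weight at most its length, and the distance between any two vertices of the outer face equals the total weight of the cuts separating them. This is the dual of the Okamura--Seymour theorem \cite{os}; see \cite{hst}.
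\end{enumerate}
In (D) we may take the cuts to be minimal. Indeed, every cut is a disjoint union of minimal ones, and the weight separating two vertices can never exceed their distance. We also use the minimax theorem, the Chernoff bound, and the $L^2$ Hardy--Littlewood maximal inequality on an interval.

\section{Cheap directions in a weighted grid}\label{sec:routing}

Let $n$ be a large power of $2$, and let $\Theta=\{v\in\Z^2:\|v\|_\infty=n\}$. Give the edges of the grid graph $\T=(\Z/M\Z)^2$ lengths $\omega\ge0$, with total $\|\omega\|$, and let $d$ be the resulting distance. Implied constants in this section are absolute.

\begin{lemma}\label{lem:route}
Let $D,K,M,t_1,\dots,t_m$ be powers of $2$ with $m\le n$, $t_1\ge K\ge Dn^2$, $t_{i+1}=Kt_i$ and $8t_m\le M$. Suppose that $\rho_1,\dots,\rho_m:\T\to[0,1]$ satisfy
\begin{equation}\label{eq:packing}
\sum_{j\le i}\sum_{x\in Q}\rho_j(x)\le|Q|
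\end{equation}
for each $i$ and each square $Q$ of $8t_i\times8t_i$ vertices. Put
$$h_i(x)=\min_{v\in\Theta}\ \max_{a\in\{0,\dots,D\}}d\Big(x,\;x+\frac{at_i}{Dn}v\Big).$$
Then for every $\omega$,
$$\sum_{i=1}^m\frac1{t_i}\sum_{x\in\T}\rho_i(x)h_i(x)=O(\sqrt m\,\log n)\,\|\omega\|.$$
\end{lemma}

Straight paths would give $O(m)\|\omega\|$. The gain comes from comparing the lengths of curves with the lengths of their chords, in the spirit of \cite{jones}. Throughout the proof we lift $\omega$ periodically to the plane.

\subsection{The cost of crossing a square}
Let $Q$ be a closed square with corners in $\Z^2$, and let $\omega(Q)$ be the total length of the edges in it. For a line $\ell$ meeting $Q$, let $d_Q(\ell)$ be the distance, using only edges in $Q$, between the vertices nearest to the two ends of $\ell\cap Q$. For other lines put $d_Q(\ell)=0$. For a unit vector $v$, define
$$\Psi_Q(v)=\int_{\ell\parallel v}d_Q(\ell)\,d\ell,$$
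using transverse Lebesgue measure. Other nonzero vectors $v$ are normalized first. If $Q$ is partitioned into lattice squares $q$, the triangle inequality gives
\begin{equation}\label{eq:subadd}
\Psi_Q(v)\le\sum_q\Psi_q(v).
\end{equation}

Apply (D) to $Q$, and discard the cuts which separate no two boundary vertices. Each remaining cut $\gamma$ is a simple dual path joining the midpoints of two boundary edges. Write $w_\gamma$ for its weight and $c_\gamma$ for the vector between its ends. The cut contributes to $d_Q(\ell)$ exactly when $\ell$ separates those ends. Hence
$$\Psi_Q(v)=\sum_\gamma w_\gamma|c_\gamma\wedge v|.$$
Let $\bar\Psi_Q=\sum_\gamma w_\gamma|c_\gamma|$, which is $\pi/2$ times the mean of $\Psi_Q$ on the unit circle. Then $\Psi_Q\le\bar\Psi_Q\le\omega(Q)$, and $\Psi_Q$ is $\bar\Psi_Q$-Lipschitz. We will use the following elementary fact.
\begin{itemize}
\item[$(*)$] A nonnegative $A$-Lipschitz function on the circle with mean $b=O(A)$ has maximum $O(\sqrt{Ab})$.
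\end{itemize}

\subsection{Squares covering a small area have cheap directions}
If $Q$ has side $R$, let $\rim Q$ be the set of its edges within distance $2R/n$ of its boundary.

\begin{lemma}\label{lem:thin}
Let $\Pa$ be a partition of $Q$ into lattice squares, with at most $n$ different side lengths, each at most $R/n$. Put $\mu=\sum_{q\in\Pa}\bar\Psi_q$ and $\Ex=\mu-\bar\Psi_Q$.
\begin{enumerate}
\item[(a)] For every $v$, we have $\sum_{q\in\Pa}\Psi_q(v)\le\Psi_Q(v)+O(\sqrt{\mu\Ex})$.
\item[(b)] If $\Pa'\subseteq\Pa$ has total area at most $n^{-7}R^2$, then
$$\sum_{q\in\Pa'}\min_v\Psi_q(v)=O\big(\sqrt{\mu\Ex}+\mu/n+\omega(\rim Q)\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:subadd} and $(*)$.

For (b), the squares within $R/n$ of $\partial Q$ contribute at most $2\omega(\rim Q)$, so assume that $\Pa'$ has none of these. The partition divides each cut of $Q$ into visits to squares $q\in\Pa$. Replace each visit by its chord. This turns the cut into a polygon $\gamma(s)$, parametrized by arclength. Let $\nu$ be the measure on pairs $z=(\gamma,s)$ given by $w_\gamma$ times arclength, and let $Z_q$ be the set of pairs coming from visits to $q$.

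Each visit to $q$ is a cut of $q$, and the visits crossing an edge have total weight at most its length. Therefore
$$\Phi_q(v):=\int_{Z_q}|\dot\gamma\wedge v|\,d\nu\le\Psi_q(v).$$
Averaging over $v$ gives $\nu(Z_q)\le\bar\Psi_q$. So all the terms are nonnegative in the identity
$$\Ex=\sum_{q\in\Pa}\big(\bar\Psi_q-\nu(Z_q)\big)+\sum_\gamma w_\gamma\big(\operatorname{length}\gamma-|c_\gamma|\big).$$
By $(*)$ and Cauchy--Schwarz, $\sum_q\max_v(\Psi_q-\Phi_q)=O(\sqrt{\mu\Ex})$. It remains to bound $\sum_{q\in\Pa'}\min_v\Phi_q(v)$.

Let $u_\gamma=c_\gamma/|c_\gamma|$. Let $\phi(\gamma,s)$ be the supremum of the averages of $|\dot\gamma-u_\gamma|$ over parameter intervals containing $s$. Since $\int|\dot\gamma-u_\gamma|^2ds=2(\operatorname{length}\gamma-|c_\gamma|)$, the maximal inequality gives $\int\phi^2d\nu=O(\Ex)$. Thus $\int\phi\,d\nu=O(\sqrt{\mu\Ex})$.

Call a pair $z=(\gamma,s)$, $z'=(\gamma',s')$ \emph{transverse} if
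$$|u_\gamma\wedge u_{\gamma'}|>1/n+2\phi(z)+2\phi(z').$$
Let $T_q$ be the $\nu\times\nu$ measure of the transverse pairs in $Z_q\times Z_q$. Take $v=u_{\gamma'}$, with $z'$ chosen at random from $Z_q$ according to $\nu$. Since $T_q/\nu(Z_q)\le\sqrt{T_q}$, we get
$$\min_v\Phi_q(v)\le5\int_{Z_q}\phi\,d\nu+\frac{\nu(Z_q)}n+\sqrt{T_q}.$$
Only the sum of the last terms remains to be bounded.

Fix $\gamma$, $\gamma'$ and a side length $\lambda$, and write $\alpha=|u_\gamma\wedge u_{\gamma'}|$. Suppose that the parameters $(s,s')$ give a transverse pair in one square of side $\lambda$, and $(r,r')$ give one in another, possibly the same. Put $\Delta=\max(|r-s|,|r'-s'|)$. Then
$$\alpha\Delta\le|(r-s)u_\gamma-(r'-s')u_{\gamma'}|\le3\lambda+\big(\phi(\gamma,s)+\phi(\gamma',s')\big)\Delta\le3\lambda+\alpha\Delta/2.$$
So $\Delta\le6n\lambda$, and all such parameter pairs form a set of area at most $(12n\lambda)^2$.

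A polygon visiting a square of $\Pa'$ has length at least $R/n$, so these polygons have total weight at most $n\mu/R$. Summing over the at most $n$ side lengths, and writing $|q|$ for area,
$$\sum_{q\in\Pa'}T_q/|q|\le144n^3(n\mu/R)^2.$$
By Cauchy--Schwarz, $\sum_{q\in\Pa'}\sqrt{T_q}\le n^{-7/2}R\cdot12n^{5/2}\mu/R=12\mu/n$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:route}}
Take nested partitions of $\T$ into squares of side $8t_i$, for $1\le i\le m$, together with a bottom level of \emph{leaves} of side $8t_1/K$. Translate the whole system by a uniformly random vector. Squares are taken half-open when we count their vertices. Call $x$ \emph{central} at level $i$ if it is at least $2t_i$ from the boundary of its square. This has probability at least $1/4$, and $h_i$ does not depend on the translation. So it suffices to bound the expected sum over central points.

\emph{Reduction to crossing costs.} Fix $Q$ at level $i$, write $t=t_i$, and let $\sigma=8t/K$ be the side of its children. Let $x\in Q$ be central and let $v\in\Theta$, say with $|v_1|=n$. Let $\ell$ be the line parallel to $v$ through $x+(0,u)$, with $u$ uniform in $[0,\sigma]$.

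For a point $y=x+atv/(Dn)$, follow $\ell$ to the nearest vertical boundary line of children weakly to the left of $y$, and let $y^*$ be the vertex nearest to the intersection. It lies in any given row with probability at most $1/\sigma$. Walking vertically and then horizontally from $y$ to $y^*$ therefore has expected length at most $H(y)$, defined as follows. Among the edges within $3\sigma$ of $y$, add the lengths of those in the row or column of $y$, and then add $1/\sigma$ times the lengths of all of them. Note that $\sum_yH(y)=O(\sigma\|\omega\|)$.

We also have $d(x^*,y^*)\le\sum_qd_q(\ell)$, summed over the children of $Q$. The expectation of $d_q(\ell)$ is at most $\sqrt2\,\Psi_q(v)/\sigma$, and it vanishes unless $\dist(q,x+\mathbb Rv)\le\sigma$. Define
$$f_v(q)=\frac1{t\sigma}\sum\{\rho_i(x):x\in Q,\ \dist(q,x+\mathbb Rv)\le\sigma\}.$$
The terms $H(y)$, summed over all $x$, $v$, $a$ and all levels, contribute $O(mnD/K)\|\omega\|=O(\|\omega\|)$. So it suffices to choose a direction $v(Q)$ for each non-leaf $Q$ and to bound the expectation of
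\begin{equation}\label{eq:goal}
\sum_Q\ \sum_{q\text{ child of }Q}f_{v(Q)}(q)\,\Psi_q(v(Q)).
\end{equation}

\emph{Choosing the directions.} For a fixed $v$ we have $f_v=O(1)$. The sum of $f_v(q)|q|$ over the children of $Q$ is $O(\sum_{x\in Q}\rho_i(x))$. By \eqref{eq:packing}, the same sum over all descendants of $Q$ is $O(|Q|)$.

Declare the squares of level $m$ to be \emph{tops}. Given a top $Q$, choose $v\in\Theta$ minimizing $\Psi_Q(v)$, and for each descendant $q$ put
$$F(q)=\sum_{q\subseteq q'\subsetneq Q}f_v(q').$$
By Markov's inequality, the maximal squares on which $F$ exceeds a suitable constant cover at most half of $Q$, and on them $F=O(1)$. Iterating inside these squares, as in the John--Nirenberg inequality, we find $\Lambda=O(\log n)$ such that the maximal squares with $F>\Lambda$ cover at most $n^{-7}|Q|$.

Complete these maximal squares by leaves to a partition $\Pa$ of $Q$. Assign the direction $v$ to $Q$ and to all its descendants which strictly contain a member of $\Pa$. Declare the members of $\Pa$ which are not leaves to be tops, and repeat.

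\emph{Adding up.} Let $\mu_Q$ and $\Ex_Q$ be as in Lemma \ref{lem:thin}. By \eqref{eq:subadd} and Lemma \ref{lem:thin}(a), the squares which received their direction from the top $Q$ contribute to \eqref{eq:goal} at most
$$\sum_{q\in\Pa}F(q)\Psi_q(v)=O(\log n)\Big(\min_{|u|=1}\Psi_Q(u)+\mu_Q/n+\sqrt{\mu_Q\Ex_Q}\Big).$$
The minima for the tops of level $m$ sum to at most $2\|\omega\|$. The minima for all other tops are bounded by Lemma \ref{lem:thin}(b), applied to the preceding top. So \eqref{eq:goal} is at most
$$O(\log n)\Big(\|\omega\|+\sum_{\text{tops }Q}\big(\sqrt{\mu_Q\Ex_Q}+\mu_Q/n+\omega(\rim Q)\big)\Big).$$

An edge lies in at most two squares of a partition, so $\sum\mu_Q\le2m\|\omega\|$. The sum $\sum\Ex_Q$ telescopes and is at most $2\|\omega\|$. Hence $\sum\sqrt{\mu_Q\Ex_Q}\le2\sqrt m\,\|\omega\|$. Finally, an edge lies in a rim at a given level with probability $O(1/n)$, so the rims have expected total length $O(\|\omega\|)$. \qed

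\section{An SFT that factors onto the $S$-rectangle shift}\label{sec:sft}

Let $S$ be as in Theorem \ref{thm:1}. We may assume that $S$ is infinite, since otherwise $X_S$ is an SFT. The \emph{class} of a size $(a,b)$ is $\lfloor\log ab\rfloor$. We will fix a large integer $c$, and then a large $j_0$. For each $j\ge j_0$, a lattice $\Gamma_j$ of mesh $2^{j+1}$ will take care of the classes in $[2^{2^j},2^{2^{j+1}})$.

\subsection{Lattices}
Apply (B) to the substitution on $\{0,1\}^3$ given by
$$(\alpha,\beta,\mu)\mapsto\begin{pmatrix}(1-\alpha,0,0)&(0,0,1)\\(1-\alpha,1-\beta,\mu)&(0,1-\beta,0)\end{pmatrix}.$$
Each resulting configuration determines $2$-adic integers $\xi_1,\xi_2$. Let the \emph{type} of column $x$ be the $2$-adic valuation of $x+\xi_1$, and similarly for rows. The first two coordinates show the parities of the types. The third marks the points whose row and column have the same type; call these \emph{lattice points}. Those of type $j$ form $\Gamma_j$. At most one row has infinite type, and it has at most one lattice point.

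The parities determine the types effectively: type $0$ is the only residue class modulo $2$ on which the parity is constant, and so on. Below we specify a set of \emph{admissible} periodic sequences for each $j$, by a condition which is $\Pi^0_1$ uniformly in $j$. By (A), we can add a symbol to each column so that, for every $j$, the columns of type $j$ spell an admissible sequence. We do the same independently for rows.

Each lattice point also carries a Wang tile, whose colors are transmitted along its row and column to the next lattice points. Thus every $\Gamma_j$ is tiled by one fixed tileset, whose tiles can see the row and column symbols.

\subsection{Labeling the rectangles}
Forbid the $2\times2$ blocks with exactly three $1$s, so that each component of $1$s is a product of two intervals. The finitely many sizes in $S$ of class below $2^{2^{j_0}}$ are recognized by local rules, and rectangles of these sizes are exempt from what follows.

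In every other component, each column holds a binary number, with its least significant digit at the bottom. The rightmost column holds $1$, and each other column holds one more than its right neighbor, without overflow. The rows count in the same way from the top, with least significant digits at the left. This excludes components in which exactly one of the two intervals is infinite. In an $a\times b$ rectangle, the left column shows $a$ and the bottom row shows $b$. Reflect $b$ in the diagonal and propagate both numbers horizontally, so that the $i$th row carries their $i$th digits.

A finite rectangle must now select one of its rows, and mark the columns which meet that row in lattice points. A signal starts at the bottom of some marked column and moves right, climbing one row between successive marked columns. At each marked column it sends the two digits of its current row to the selected row. It must get past all nonzero digits before stopping, and it encloses its output in brackets. All of this uses finitely many kinds of signal.

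The result is that the rectangle displays a bracketed code of $(a,b)$, its \emph{label}, on consecutive points of a row of some $\Gamma_j$. It may do so wherever there is room.

\subsection{Sites and pages}
For $j<j_0$, the only admissible sequence is a constant one which forbids labels on $\Gamma_j$. Now fix $j\ge j_0$, and put $\kappa=2^{j+1}$ and $n=2^\kappa$. The relevant classes are those with $\sqrt n\le k<n$. Set
\begin{gather*}
g=n^2,\quad E=n^3,\quad p=n^{10},\quad D=n^{12},\quad B=n^c,\quad M=2^{2n},\\
W=B/\kappa^2,\quad P=B/(p\kappa^7),\quad K=PD.
\end{gather*}
For a class $k$, let $k_0$ be the largest power of $4$ not exceeding $k$, and set
$$\epsilon=k_0^{-1/2}\kappa^{-16},\qquad\Lambda_k=2\epsilon2^k/p,\qquad L_k=\Lambda_k/P,\qquad\lambda_k=L_k/D.$$
All these numbers are powers of $2$. For large $j_0$ we have $\epsilon\ge1/n$, and by hypothesis $S$ has at most $\epsilon2^k$ sizes of class $k$.

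A \emph{window} is a set of sizes $[ip,(i+1)p)\times[i'p,(i'+1)p)$ with $0\le i,i'<2^n$. A \emph{page} is a set of at most $p$ sizes in one window, and a \emph{batch} is a set of at most $g$ sizes in one window. By giving the window once and then the offsets, we code a batch in $O(g\kappa)$ bits. We code each page by a vector in $\{0,1\}^w$ with $w=O(p\kappa)$. Replacing $0$ by $01$ and $1$ by $10$, we arrange that each page code has exactly $w/2$ ones.

A \emph{site} is a $B\times B$ block of points of $\Gamma_j$, so its side is $s=\kappa B$ cells. A \emph{district} is an $M\times M$ block of sites. An admissible column sequence has period $MB$. It marks the borders of the sites and the $W$ central columns of each site. In the central columns of the sites with abscissa $x\in[0,M)$, it spells $n$, $x$, and, for each class $k$, a page together with its \emph{name} $(k,x\bmod\Lambda_k)$. We require that equal names come with equal pages, and that \emph{every page is a subset of $S$}. This is a $\Pi^0_1$ condition. Rows are treated likewise, and row names are regarded as different from column names. A site \emph{holds} the pages spelled in its rows and columns.

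Labels are allowed only on the $W$ central points of the bottom row of a site, its \emph{port}. Adjacent sites share a \emph{message} of at most $W$ bits. Straight wires and reflection in the diagonal bring the four messages, the row and column strings, and a guessed string of at most $W$ bits to the port. From there, by (C), the tiles run a fixed multitape machine, which must accept before reaching the top of the site. There is room for any computation of $o(B)$ steps.

\subsection{The algorithm run by a site}
Each message lists \emph{tokens} traveling in each direction. A \emph{batch token} is a pair $(\tau,A)$, where $\tau\ge0$ is a counter and $A$ is a batch. A \emph{thread token} consists of a counter, a vector $z\in\Z^w$, and a stack of \emph{frames} $(u,\theta,N)$, where $u$ is a name and $\theta,N$ are integers.

The guessed string is a list of \emph{moves} of the following kinds, each with the tokens it consumes and produces.
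\begin{enumerate}
\item \emph{Visit.} If the port shows the label $(a,b)$, produce $(\tau,A)$ with $(a,b)\in A$. If $\tau>0$, consume $(\tau-1,A)$.
\item \emph{Start.} Produce a thread token with counter $0$, $z=0$ and empty stack.
\item \emph{End.} Consume a thread token with empty stack.
\end{enumerate}
The remaining moves consume a thread token and produce an updated one, with its counter increased by $1$.
\begin{enumerate}
\item[(4)] \emph{Open.} For a page held by this site, with name $u$ and code $t$, push $(u,\langle t,z\rangle,0)$.
\item[(5)] \emph{Read.} The stack must be nonempty. Guess $t'\in\{0,1\}^w$ with $w/2$ ones, add it to $z$, and increase $N$ by $1$ in the top frame. If $t'$ codes a page, the move may also consume any batch tokens whose batches are subsets of that page.
\item[(6)] \emph{Close.} The top frame $(u,\theta,N)$ must name a page held by this site, with code $t$, and we must have $\langle t,z\rangle=\theta+Nw/2$. Subtract $Nt$ from $z$ and pop the frame.
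\end{enumerate}

The machine checks that the moves are legal, and that the port is blank or shows one label for which a Visit is made. It checks that messages across district borders are empty. Finally it checks, by sorting, that the incoming and produced tokens form the same multiset as the outgoing and consumed ones. The sorting takes $O(W\log W)=o(B)$ steps. The remaining work is linear in $W$ plus polynomial in $n$ and in the length of the list of moves.

\subsection{No forbidden size is accepted}
\begin{lemma}\label{lem:sound}
Every configuration allowed by these rules projects into $X_S$.
\end{lemma}

\begin{proof}
Summing over a district, the tokens produced and the tokens consumed form the same finite multiset. Match them up. Since counters increase, the thread moves form finite chains from a Start to an End. Within a chain, the Opens and Closes form nested pairs.

We claim that each pair leaves $z$ unchanged, and that every Read counted in its frame guessed the code $t$ of the page named there. Assume this for the pairs nested inside. Then $z$ has increased between the Open and the Close by exactly $t'_1+\dots+t'_N$, the sum of the guesses counted in the frame. The Open and the Close see the same $t$, so the test says that
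$$\sum_{i=1}^N\langle t,t'_i\rangle=Nw/2.$$
Each term is at most $w/2$, with equality only if $t'_i=t$. So every guess equals $t$, and subtracting $Nt$ restores $z$. This proves the claim. In particular every Read guesses a subset of $S$.

A non-exempt $a\times b$ rectangle has its label in a port, so some token $(\tau,A)$ with $(a,b)\in A$ is produced. It is consumed either by a Visit, which produces $(\tau+1,A)$, or by a Read. Eventually the latter happens, so $(a,b)\in S$.

Any infinite component is infinite in both dimensions. Since $S$ is infinite and thick, it contains sizes with both sides arbitrarily large. So such a component can be shrunk to a rectangle with size in $S$ without changing a given finite region. The configuration therefore lies in $X_S$.
\end{proof}

\section{Fitting the messages}\label{sec:fit}

The image of an SFT is closed. So to prove Theorem \ref{thm:1}, it remains to extend a given sea with sizes in $S$ to an allowed configuration. Choose $\xi_1,\xi_2\notin\Z$, so that all types are finite, and fix $j\ge j_0$. From now on, distances are measured in sites.

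\subsection{Filling the pages}
By thickness, for large $j_0$ both sides of each relevant rectangle exceed any prescribed power of $n$. In particular the counters and labels fit, and a rectangle of class $k$ has diameter at most $L_k/E$.

The sizes of class $k$ in $S$ meet only windows with $i,i'\ge1$ and $ii'<2^{k+1}/p^2$, and there are $O(n2^k/p^2)$ of these. So they can be divided into at most
$$\epsilon2^k/p+O(n2^k/p^2)\le\Lambda_k$$
pages. Pad the list with empty pages, index it by $\Z/\Lambda_k\Z$, and use it for both rows and columns.

Assign each rectangle of these classes to a district containing at least half of its width and half of its height. We treat each district separately, and regard its sites as the torus $\T=(\Z/M\Z)^2$. A token which crosses the seam of the torus is really sent back along the whole row or column. This at most doubles the maximum load on an edge.

Put two classes in the same \emph{group} if they have the same $k_0$ and are congruent modulo $\log K$. There are $O(\kappa^2)$ groups. Consecutive members $k<k'$ of a group satisfy
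$$L_{k'}=KL_k,\qquad\lambda_{k'}=\Lambda_k.$$
We will show that each group needs $O(B/\kappa^5)$ bits of each message. The total is then less than $W$ for large $j_0$. Fix a group.

\subsection{The threads}
For each row $y$ and each $\xi\in\{Py,\dots,Py+P-1\}$, a thread travels once around row $y$, starting from column $\xi$. For class $k$ it uses the page with index $\xi\bmod\Lambda_k$. It begins by opening a frame for every class in the group, in decreasing order of class.

On reaching column $x$, it goes through the classes in increasing order. If $\lambda_k$ divides $x-\xi$, it reads its page of class $k$, guessing correctly. If $\Lambda_k$ divides $x-\xi$, it then closes that frame. Afterwards it reopens the closed frames in decreasing order, or ends if $x=\xi+M$.

These moves are legal. A column congruent to $\xi$ modulo $\Lambda_k$ holds the required page. Since $\lambda_{k'}=\Lambda_k$, the frame of a class is on top of the stack whenever that class is read. We run threads along the columns in the same way.

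The horizontal threads read exactly $P$ pages of class $k$ in each row. Each page is read in one of every $L_k$ consecutive rows, and along such a row it is read at intervals of $\lambda_k$.

The entries of $z$ never exceed $nK$, and the stack and counter take $O(n^2)$ bits. So a thread token has $O(p\kappa^2)$ bits. Each edge carries $P$ of them, which is $O(B/\kappa^5)$ bits.

\subsection{Collecting the batches}
Put
$$U=\frac{s^2L_k}{g2^k}=\frac{2\epsilon\kappa^9B}{g},$$
which is the same for all $k$ in the group. Since $\epsilon\ge1/n$, we have
\begin{equation}\label{eq:U}
PE^2\le U/n,\qquad Pp/g\le nU.
\end{equation}
We take $c$ large enough that $P,U\ge n^2$.

Divide $\T$ into \emph{$k$-blocks} of side $L_k/E$. A rectangle of class $k$ contains $\Omega(2^k/s^2)$ whole sites of its district. Assign it to a $k$-block containing one of them. Let $N_q$ be the number of rectangles assigned to the $k$-block $q$. Divide their distinct sizes into batches, each contained in one page, with at most one batch per page having fewer than $g$ elements. Then $q$ has at most $N_q/g+\Lambda_k$ batches, and at most $p/g$ for any one page.

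Each rectangle writes its label in the port of a uniformly random one of its whole sites in the district. Each batch chooses a uniformly random \emph{departure site} in its block. These choices are independent. For $x\in q$ put
$$\rho_k(x)=\frac{N_q2^k}{s^2|q|}+\frac1n.$$
By \eqref{eq:U}, the expected number of batches of class $k$ departing from $x$ is at most $U\rho_k(x)/L_k$. The rectangles are disjoint, and each lies within $O(L_k/E)$ of its block. So, after division by a constant, the functions $\rho_k$ satisfy the hypotheses of Lemma \ref{lem:route} with scales $L_k$.

The token for a batch visits in turn the ports of all rectangles assigned to its block whose sizes belong to the batch. It then goes to its departure site. Each of these hops runs first along a row and then along a column, and has length $O(L_k/E)$.

The number of hops using an edge is at most the number of ports and departure sites which lie on the same row or column, within $O(L_k/E)$ of the edge for their class $k$. This is a sum of independent indicators. The expected number of class $k$ ports at a site is $O(s^2/2^k)=O(gU/L_k)$. So the sum has mean $O(ngU/E)=O(U)$.

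\subsection{Delivering the batches}
A \emph{delivery path} for a batch of class $k$ departing from $x$ is a simple path from $x$ to a site, within $\ell^\infty$ distance $3L_k$ of $x$, at which its page is read. There the Read consumes the token.

\begin{lemma}\label{lem:deliver}
Given any edge lengths $\omega$, a delivery path can be chosen for each batch and each possible departure site so that the expected total length of the paths used is $O(U\sqrt{k_0}\,\kappa)\|\omega\|$.
\end{lemma}

\begin{proof}
Consider a batch of class $k$ departing from $x$, and a direction $v\in\Theta$. Suppose that $|v_2|=n$; otherwise exchange rows and columns. The points $x+aL_kv/(Dn)$, for $0\le a\le D$, advance by $\lambda_k$ rows at a time through a full period $L_k$. Let $y$ be the first of them within $\lambda_k$ of a row in which the page is read by horizontal threads. From $y$, walk vertically to that row, and then horizontally to the nearest site where the page is read. Call this the \emph{final hop}.

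We bound the expected load of the final hops when all batches of class $k$ use the same $v$. Only $O(E^2)$ blocks are close enough to affect a given edge. By \eqref{eq:U}, each of them has at most $nU$ batches whose pages are read in a given row. Once the row of $x$ is fixed, so is $y-x$. Hence $y$ lies in a given column with probability at most $E/L_k$.

A vertical edge can be used only for pages read in $O(\lambda_k)$ rows, and only if $y$ is in its column. A horizontal edge can be used only for pages read in its own row, and only if $y$ is in one of $O(\lambda_k)$ columns. In both cases the expected load is
$$O(E^2\cdot nU\cdot\lambda_kE/L_k)=O(nE^3U/D).$$
Summing over the $8n$ directions and at most $n$ classes gives $O(U)$. So the final hops have expected total length $O(U)\|\omega\|$, however $v$ is chosen as a function of $x$.

Now choose $v$ to attain the minimum $h(x)$ of Lemma \ref{lem:route} at scale $L_k$. Take a shortest path from $x$ to $y$, append the final hop, and erase loops. The group has $m\le3k_0\le n$ classes, and $K\ge Dn^2$. By Lemma \ref{lem:route}, the shortest paths have expected total length $O(U\sqrt{k_0}\log n)\|\omega\|$.
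\end{proof}

By Lemma \ref{lem:deliver} and the minimax theorem, there are probability distributions on the delivery paths, one for each batch and departure site, for which every edge has expected load $O(U\sqrt{k_0}\,\kappa)$. Choose the paths independently, as in randomized rounding \cite{rt}. The load on an edge is again a sum of independent indicators.

There are $2^{O(n)}$ edges and $U\ge n^2$. By the Chernoff bound, some outcome therefore has $O(U\sqrt{k_0}\,\kappa)$ batch tokens on every edge, including those still being collected. A batch token has $O(g\kappa)$ bits, so each edge needs
$$O(U\sqrt{k_0}\,g\kappa^2)=O(\epsilon\sqrt{k_0}\,\kappa^{11}B)=O(B/\kappa^5)$$
bits, as required.

\subsection{Runtime considerations}
A site makes at most one Visit. Since $P\le\lambda_k$, at most one horizontal and one vertical thread of each group move there, for a total of $O(n)$ moves. Each Read consumes $O(E^2p/g)$ batch tokens. Thus the length of the list of moves, and the time to check it, are bounded for large $n$ by a power of $n$ whose exponent does not depend on $c$.

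Choose $c$ larger than this exponent and large enough for the requirements above, and then choose $j_0$. Every site accepts within $o(B)$ steps. Together with Lemma \ref{lem:sound}, this proves Theorem \ref{thm:1}. \qed

\section{A sea of near-squares which is not sofic}\label{sec:nonsofic}

We prove Theorem \ref{thm:2}, with notation independent of the previous sections. We first choose $S$ so that a short contour cannot certify many of its sizes at once. Such a contour must then reveal something about each rectangle inside it. Finally we make contours at many scales lie along the same curves.

\subsection{Choosing the sizes}
For $i\ge10$, put $k_i=\lceil i\log i\rceil$ and $m_i=2^{k_i}$, and let $e_i$ be the largest power of $2$ not exceeding $(k_i+1)^{-1/2}$. Then
$$m_i/m_{i-1}\ge i/2,\qquad e_i\asymp(i\log i)^{-1/2},\qquad\sum_ie_i^2=\infty.$$
The sets
$$V_i=\{(a,b):m_i\le a<2m_i,\ 0\le b-a<e_im_i\}$$
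are disjoint subsets of $R_{1/2}$, with $r_i=e_im_i^2$ elements.

Enumerate the Wang tilesets whose tiles carry letters from $\{0,1\}$. Consider one with at most $2^C$ colors, where $C\ge1$. A \emph{contour} is a closed path along the sides of cells, and its interior consists of the cells with odd winding number. Call it \emph{$i$-short} if its length is at most $r_i/(16(C+3))$. Up to translation, there are at most $2^{r_i/16}$ colored $i$-short contours.

For a colored contour $\gamma$, let $T(\gamma)$ be the set of sizes which appear, surrounded by a border of $0$s, in some tiling of its interior compatible with its colors. This finite set is computable from $\gamma$ and the tileset.

A uniformly random subset of $V_i$ contains a given set of more than $r_i/8$ elements with probability less than $2^{-r_i/8}$. Since $i2^{-r_i/16}<1/2$, there is $S_i\subseteq V_i$ with $|S_i|\ge r_i/2$ and the following property: for each of the first $i$ tilesets and each colored $i$-short contour $\gamma$,
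$$T(\gamma)\cap V_i\subseteq S_i\quad\Longrightarrow\quad|T(\gamma)\cap V_i|\le r_i/8.$$
Take the first such $S_i$. Then $S=\bigcup_iS_i$ is computable.

Suppose for a contradiction that some tileset, with at most $2^C$ colors, projects onto $X_S$. If a colored contour $\gamma$ occurs in a tiling of the plane, we may retile its interior in any compatible way, so $T(\gamma)\subseteq S$. Hence, for all large $i$ and all $i$-short $\gamma$ occurring in tilings of the plane,
\begin{equation}\label{eq:few}
|T(\gamma)\cap S_i|\le|S_i|/4.
\end{equation}

\subsection{A Cantor set of curves}
Let $K\ge176(C+3)$ be a power of $2$, and let $E=2000CK$. Choose $i_0$ large, and then $i_1$, so that on $I=\{i_0,\dots,i_1\}$ we have
$$E^2/2\le\sum_{i\in I}e_i^2\le E^2.$$
Put $\delta_i=e_i/E$, $L_i=r_i/K$ and $L=L_{i_1}$. The $L_i$ are increasing powers of $2$. Define
$$H_{i_0}=0,\qquad H_{i+1}=2H_i+\delta_iL_i/2,\qquad\phi_i(x)=H_i+\delta_i\dist(x,L_i\Z).$$
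Thus $H_i=\sum_{j<i}\max\phi_j$. The numbers $\delta_iL_i$ grow by a factor $\Omega(i^2)$ at each step, so $H_i=O(\delta_iL_i/i^2)$. For large $i_0$ this gives
\begin{equation}\label{eq:gap}
2C(H_i+1)\le\frac{\delta_ie_iL_i}{200K}.
\end{equation}

For $\eta\in\{0,1\}^I$, let $f_\eta=\sum_i\eta_i\phi_i$. Let $\gamma_\eta$ be the lattice path through the points $(x,\lfloor f_\eta(x)\rfloor)$ for $x=0,\dots,L$, going right and then vertically at each step. Over an interval $J$ with integer ends, its length is at most $2|J|+\int_J|f_\eta'|$.

The functions $\phi_i'/\delta_i$ are distinct Rademacher functions, and $\sum\delta_i^2\le1$. So any sum of $\phi_j'$ with distinct indices $j\le i$ has mean square at most $1$ on each period of $\phi_i$. In particular, \emph{every $\gamma_\eta$ has length at most $3L$.}

Fix $i$ and the digits $\eta_j$ for $j>i$, and put $g=\sum_{j>i}\eta_j\phi_j$. The functions $f_\eta$ with $\eta_i=0$ lie between $g$ and $g+H_i$. Those with $\eta_i=1$ lie between $g+\phi_i$ and $g+\phi_i+H_i$. The gap
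$$\{(x,y):0\le x\le L,\ g(x)+H_i<y<g(x)+\phi_i(x)\}$$
consists of $L/L_i$ triangles of area $\delta_iL_i^2/4$, one over each period of $\phi_i$. We say that these triangles have level $i$. The triangles for all choices of $i$ and of the higher digits are pairwise disjoint.

The slope of $g$ is constant along each triangle. Call the triangle \emph{gentle} if $|g'|\le2$ there. By Chebyshev's inequality, at least $3/4$ of the triangles in each gap are gentle.

Given a gentle triangle, fix any values for the digits below $i$. Take the two paths with $\eta_i=0$ and $\eta_i=1$ over its period, and join them by two vertical segments of length at most $H_i+1$. Each of the two paths has length at most $5L_i$ there. So the resulting contour has length at most $11L_i$, and it is $i$-short. It encloses every cell of the triangle at distance at least $5$ from the boundary of the triangle.

A gentle triangle has perimeter $O(L_i)$, and $\delta_iL_i/m_i\to\infty$. For large $i_0$, these enclosed cells therefore include at least
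$$\frac{\delta_iL_i^2}{100m_i^2}=\frac{\delta_ie_iL_i}{100K}$$
disjoint squares of side $4m_i$. Fix such squares and call them \emph{slots} of level $i$.

\subsection{Adding up the entropy}
In each slot of level $i$, place a rectangle surrounded by $0$s, with its size chosen uniformly from $S_i$. Make all these choices independently, and put $0$s everywhere else. Let $Q_i$ be the list of sizes chosen at level $i$. Every outcome is an element of $X_S$, so we can fix a tiling of the plane which projects to it. The edge colors are now random variables.

Let $i_0-1\le i\le i_1$, and let $\zeta$ assign digits to the levels $i_0,\dots,i$. Let $Y_\zeta$ list the colors along the $2^{i_1-i}$ paths $\gamma_\eta$ for which $\eta$ extends $\zeta$. Writing $\mathrm H$ for Shannon entropy and $\mathrm I$ for mutual information, put
$$a_i=2^{i-i_1}\max_\zeta\mathrm H(Y_\zeta\mid Q_{>i}).$$
Then $a_{i_0-1}\ge0$. At the last level there is just one path, so $a_{i_1}\le3CL$.

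Let $i\in I$, and let $\zeta$ attain the maximum defining $a_{i-1}$. Since $Y_\zeta$ consists of $Y_{\zeta0}$ and $Y_{\zeta1}$,
\begin{equation}\label{eq:chain}
2^{i_1-i+1}a_i\ge\mathrm H(Y_\zeta\mid Q_{>i})=2^{i_1-i+1}a_{i-1}+\mathrm I(Y_\zeta;Q_i\mid Q_{>i}).
\end{equation}

Let $Z$ list the colors on the vertical segments which close the contours, for the lower digits $\zeta$, around the gentle triangles of level $i$. Together, $Y_\zeta$ and $Z$ determine the colors on all these contours. By \eqref{eq:few}, they confine the size in each slot of level $i$ to at most a quarter of $S_i$. The sizes are independent of one another and of $Q_{>i}$, so
\begin{align*}
\mathrm I(Y_\zeta;Q_i\mid Q_{>i})&\ge2\cdot\#\{\text{slots of level }i\}-\mathrm H(Z)\\
&\ge2^{i_1-i}\,\frac L{L_i}\Big(\frac32\cdot\frac{\delta_ie_iL_i}{100K}-2C(H_i+1)\Big)\\
&\ge2^{i_1-i}\,\frac{\delta_ie_iL}{100K},
\end{align*}
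where the last step uses \eqref{eq:gap}. By \eqref{eq:chain}, $a_i\ge a_{i-1}+\delta_ie_iL/(200K)$. Summing over $I$ gives
$$3CL\ge a_{i_1}\ge\frac L{200KE}\sum_{i\in I}e_i^2\ge\frac{EL}{400K}=5CL,$$
a contradiction. This proves Theorem \ref{thm:2}. \qed

The corollary follows: Theorem \ref{thm:1} applies to subsets of $R_\beta$ when $\beta>1/2$, and $R_{1/2}\subseteq R_\beta$ when $\beta\le1/2$.

\begin{thebibliography}{99}

\bibitem{aes} N. Alon, K. Efremenko and B. Sudakov, Testing equality in communication graphs, \emph{IEEE Trans. Inform. Theory} 63 (2017), 7569--7574.

\bibitem{as} N. Aubrun and M. Sablik, Simulation of effective subshifts by two-dimensional subshifts of finite type, \emph{Acta Appl. Math.} 126 (2013), 35--63.

\bibitem{behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946), 331--332.

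\bibitem{catalytic} H. Buhrman, R. Cleve, M. Kouck\'y, B. Loff and F. Speelman, Computing with a full memory: catalytic space, \emph{Proc. STOC} (2014), 857--866.

\bibitem{cgpv} A. Callard, P. Guillon, L. Paviet Salomon and P. Vanier, Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces, arXiv:2609.28207.

\bibitem{destombes} J. Destombes, \emph{Algorithmic complexity and soficness of shifts in dimension two}, thesis, Universit\'e de Montpellier, 2021, arXiv:2309.12241.

\bibitem{dr} J. Destombes and A. Romashchenko, Resource-bounded Kolmogorov complexity provides an obstacle to soficness of multidimensional shifts, arXiv:1805.03929.

\bibitem{drs} B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, \emph{J. Comput. System Sci.} 78 (2012), 731--764.

\bibitem{gm} N. Gladkov and I. Mitrofanov, The Odd Shift is not sofic in dimensions $d\ge3$, arXiv:2611.21008.

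\bibitem{hst} C. A. J. Hurkens, A. Schrijver and \'E. Tardos, On fractional multicommodity flows and distance functions, \emph{Discrete Math.} 73 (1988), 99--109.

\bibitem{jones} P. W. Jones, Rectifiable sets and the traveling salesman problem, \emph{Invent. Math.} 102 (1990), 1--15.

\bibitem{mozes} S. Mozes, Tilings, substitution systems and dynamical systems generated by them, \emph{J. Analyse Math.} 53 (1989), 139--186.

\bibitem{nr} I. Newman and Y. Rabinovich, A lower bound on the distortion of embedding planar metrics into Euclidean space, \emph{Discrete Comput. Geom.} 29 (2003), 77--81.

\bibitem{os} H. Okamura and P. D. Seymour, Multicommodity flows in planar graphs, \emph{J. Combin. Theory Ser. B} 31 (1981), 75--81.

\bibitem{rt} P. Raghavan and C. D. Thompson, Randomized rounding: a technique for provably good algorithms and algorithmic proofs, \emph{Combinatorica} 7 (1987), 365--374.

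\bibitem{westrick} L. B. Westrick, Seas of squares with sizes from a $\Pi^0_1$ set, \emph{Israel J. Math.} 222 (2017), 431--462, arXiv:1609.07411.

\end{thebibliography}

\end{document}
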